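\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RS}{\hat{\mathbb C}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\hx}{\hat x}
\newcommand{\e}{\epsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Li}{\operatorname{Li}}

\title[The prime number theorem for hyperbolic rational maps]{A short proof of the prime number theorem with holonomies for hyperbolic rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Oh and Winter that counts the periodic orbits of a hyperbolic rational map by multiplier, and equidistributes their holonomies, with power saving error terms. The main step is a Dolgopyat bound for twisted transfer operators. We deduce it from a variance identity, which shows that an iterate of the operator strictly contracts one explicit norm. The proof uses no Markov partitions, invariant cones or Dolgopyat operators.
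\end{abstract}

\maketitle

\section{Introduction}

In dynamical versions of the prime number theorem, periodic orbits take the place of primes, and a power saving in the error term reflects a zero free strip for a zeta function. Oh and Winter \cite{OW} proved such a theorem for hyperbolic rational maps. The purpose of this paper is to give a much shorter proof.

Let $f:\RS\to\RS$ be a rational map of degree $d\ge2$ which is hyperbolic, meaning that the closure of its critical orbits misses the Julia set $J$. Let $\delta$ be the Hausdorff dimension of $J$. A primitive periodic orbit $\hx=\{x,fx,\dots,f^{n-1}x\}$ has multiplier and holonomy
\[ \lambda(\hx)=(f^n)'(x),\qquad \lambda_\theta(\hx)=\lambda(\hx)/|\lambda(\hx)|\in S^1 . \]
Let $\cP$ be the set of primitive periodic orbits in $J$. Only finitely many cycles lie outside $J$, so leaving them out does not affect the estimates below. Put $\Li(t)=\int_2^t ds/\log s$.

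\begin{theorem}[Oh--Winter]\label{main}
Let $f$ be a hyperbolic rational map of degree $d\ge2$.
\begin{enumerate}
\item If $f$ is not M\"obius conjugate to a monomial $x^{\pm d}$, then for some $\e>0$,
\[ \#\{\hx\in\cP:|\lambda(\hx)|<t\}=\Li(t^\delta)+O(t^{\delta-\e}). \]
\item If $J$ lies in no circle of $\RS$, then for some $\e>0$ and all $\psi\in C^1(S^1)$,
\[ \sum_{\hx\in\cP,\ |\lambda(\hx)|<t}\psi(\lambda_\theta(\hx))=\int_0^1\psi(e^{2\pi i\theta})\,d\theta\cdot\Li(t^\delta)+O\bigl((\|\psi\|_\infty+\|\psi'\|_{L^1})\,t^{\delta-\e}\bigr). \]
\end{enumerate}
\end{theorem}

In \cite{OW} part (2) is stated for $\psi\in C^4(S^1)$; the weaker hypothesis is a routine by-product of the final smoothing. Part (1) for $x^2+c$ with $c<-2$ is due to Naud \cite{Na}.

The proof also recovers the zero free strip of \cite{OW} for the zeta functions
\[ \zeta(s,\ell)=\prod_{\hx\in\cP}\bigl(1-\lambda_\theta(\hx)^\ell|\lambda(\hx)|^{-s}\bigr)^{-1},\qquad \ell\in\Z,\quad \Re s>\delta . \]

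\begin{theorem}[Oh--Winter]\label{zeta}
Suppose that $f$ is not conjugate to a monomial. There is $\e>0$ with the following properties.
\begin{enumerate}
\item The function $\zeta(s,0)$ continues to $\Re s\ge\delta-\e$ with no zeros, and its only singularity there is a simple pole at $\delta$.
\item If $J$ lies in no circle and $\ell\ne0$, then $\zeta(s,\ell)$ continues to $\Re s\ge\delta-\e$ with no zeros and no singularities.
\end{enumerate}
\end{theorem}

\subsection{On the proof of Theorem \ref{main}}
As in \cite{OW}, we bound transfer operators $\cL_{s,\ell}$ uniformly in the frequency $\xi=\Im s+i\ell$. Oh and Winter follow the method of Dolgopyat \cite{Do} and Naud \cite{Na}. Each iterate of a test function is dominated by a function in an invariant cone, and that majorant is lowered on small discs chosen according to the test function. This needs a family of Dolgopyat operators and a long list of interdependent constants. The later adaptations \cite{Le,ARW} of their argument keep this scheme. We argue as follows instead.

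\begin{enumerate}
\item After normalization, $\cL_{s,\ell}^nu(x)$ is a weighted average over the inverse branches of $f^n$. Hence the $L^2$ mass lost in passing from $u$ to its image is exactly the integral of a variance.
\item Between two points at distance about $1/|\xi|$, the terms of the average rotate by different angles. This comes from Non-Local-Integrability (Section \ref{sec:nli}) and Non-Concentration (Section \ref{sec:ncp}).
\item So the variance can be small at both points only if the average itself is small. The error in this statement is a small multiple of the local Lipschitz constant $Du$ of $u$ at scale $1/|\xi|$.
\item Together with a Lasota--Yorke inequality, this shows that an iterate of the operator contracts the norm $\|u\|_2+\eta\|Du\|_2$ for a small $\eta>0$ (Section \ref{sec:spec}). Only two parameters have to be chosen for this.
\item A partition of unity compares the operators with sums over periodic points, and one contour shift gives the count (Section \ref{sec:count}).
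\end{enumerate}

The closest earlier argument is that of Dyatlov and Jin \cite{DJ}, extended to higher dimensions in \cite{BLT}. They prove a fractal uncertainty principle for an oscillatory integral operator by induction over two trees of intervals. The idea of replacing Dolgopyat operators by the variance identity, applied to $L^2$ averages of local $C^1$ norms, is theirs. The contribution here is the two-point inequality of Lemma \ref{cancel}, which turns that idea into a contraction of the transfer operator itself, with no discretization. Integrated local oscillations were used as norms for transfer operators by Keller \cite{Ke}.

The two geometric conditions in step (2), and the blow-up proof of the second, come from \cite{OW}. There they rest on theorems of Zdunik \cite{Zd} and of Eremenko and van Strien \cite{ES}. We prove the hyperbolic cases that we need directly, from a Poincar\'e function. This use of Poincar\'e functions goes back to Fatou and Ritt \cite{Ri}; see also \cite{BE,ES,JX}. Step (5) is a crude form of the approach of Ruelle and of Pollicott and Sharp \cite{PS}. Apart from classical analysis, we quote only the textbook facts in Subsection \ref{sub:iter} and Theorem \ref{rpf}, which concerns the untwisted operator.

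\section{Hyperbolic rational maps and transfer operators}\label{sec:setup}

\subsection{Inverse branches}\label{sub:iter}
We use the following facts about a hyperbolic map $f$; see \cite[\S\S4, 8, 12, 14, 19]{Mi}.
\begin{itemize}
\item The set $J$ is compact and perfect, and $f^{-1}(J)=J$. If an open set $B$ meets $J$, then $f^n(B\cap J)=J$ for all large $n$.
\item The map $f$ is expanding on $J$. Every orbit outside $J$ converges to one of finitely many attracting cycles.
\item There is a repelling fixed point $x_0$, say with multiplier $\omega$. It has a \emph{Poincar\'e function}, that is, a holomorphic map $\Psi:\C\to\RS$, injective near $0$, with $\Psi(0)=x_0$ and $f(\Psi(z))=\Psi(\omega z)$.
\end{itemize}

Conjugate $f$ so that $0,\infty\notin J$. If $J$ lies in a circle, make it the unit circle. Identify $\C^*$ with $\C/2\pi\Z$ through $z\mapsto e^{iz}$. Near $J$, all derivatives, distances and discs $B(x,r)$ refer to the coordinate $z$. This does not change multipliers, and it makes the unit circle real. Put
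\[ W=\R\ \text{ if $J$ lies in a circle},\qquad W=\C\ \text{ otherwise}. \]

We write $A\ll B$ or $A=O(B)$ for $|A|\le CB$, and $A\asymp B$ for $A\ll B\ll A$. The constant $C$ depends only on $f$ and on parameters that have been fixed. In particular it never depends on $n$, $x$, $s$, $\ell$ or the test function, and neither does the meaning of ``large $n$''. By expansion there are $\kappa_1>\kappa>1$ with $\kappa^n\ll|(f^n)'|\le\kappa_1^n$ on $J$.

Let $Q$ be the closure of the union of the forward orbits of $0$, $\infty$ and the critical points. It is compact, countable, forward invariant and disjoint from $J$. On a simply connected domain that misses $Q$, the map $f^n$ has $d^n$ univalent inverse branches, and these omit $Q$. Fix $R\in(0,1/2)$ such that $B(x,4R)$ misses $Q$ for every $x\in J$, and let $\cG_n(x)$ be the set of inverse branches of $f^n$ on this disc.

For a univalent function $g$ put $k_g=g''/g'$. The chain rule reads
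\begin{equation}\label{chain}
k_{g\circ g_0}=k_{g_0}+g_0'\cdot k_g\circ g_0 .
\end{equation}
Koebe's distortion theorem and Cauchy's estimate give, for $g\in\cG_n(x)$,
\begin{equation}\label{koebe}
|k_g|+|k_g'|\ll1,\qquad |g'|\asymp|g'(x)|\ll\kappa^{-n}\qquad\text{on }B(x,R).
\end{equation}
Moreover $k_g(x)\in W$. Indeed, if $W=\R$ then $g$ is real on the perfect set $J\cap B(x,R)$, and so on the real diameter of this disc.

\subsection{Transfer operators}
Give the space $\Lip(J)$ of complex Lipschitz functions the norm $\|u\|_{\Lip}=\|u\|_\infty+\Lip(u)$. For $s\in\C$ and $\ell\in\Z$ define
\[ \cL_{s,\ell}u(x)=\sum_{f(y)=x}|f'(y)|^{-s}\Bigl(\frac{f'(y)}{|f'(y)|}\Bigr)^{\ell}u(y),\qquad \cL_s=\cL_{s,0}. \]
We always write $s=a+ib$ and $\xi=b+i\ell$, and \emph{we always assume that $\xi\in W$}. Thus $\ell=0$ when $J$ lies in a circle. In terms of the unitary character $\chi(w)=e^{i\Re(\xi\log w)}$ of $\C^*$,
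\[ \cL_{s,\ell}^nu=\sum_{g\in\cG_n(x)}|g'|^a\,\chi(g')\,u\circ g\qquad\text{on }J\cap B(x,R). \]

The next statement combines the Ruelle--Perron--Frobenius theorem with Bowen's formula; see \cite{Ru,Su} and \cite[Chapters 5 and 9]{PU}.

\begin{theorem}\label{rpf}
We have $0<\delta<2$. The operator $\cL_\delta$ on $\Lip(J)$ has $1$ as an algebraically simple eigenvalue, with an eigenfunction $h>0$, and the rest of its spectrum lies in a disc $\{|z|\le\rho\}$ with $\rho<1$. There is a probability measure $\mu$ on $J$ with $\cL_\delta^*\mu=\mu$ and $\mu(B(x,r))\asymp r^\delta$ for $x\in J$ and $0<r\le R$.
\end{theorem}

Scale $h$ so that $\nu=h\mu$ is a probability measure. It is $f$-invariant, and $\nu(B(x,r))\asymp r^\delta$. Write $\|\cdot\|_2$ for the norm of $L^2(\nu)$. Give each branch $g\in\cG_n(x)$ the weight
\[ p_g=|g'|^\delta\,\frac{h\circ g}{h},\qquad\text{and put}\qquad P_nv=\sum_gp_g\,v\circ g. \]
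Then $p_{g\circ g_0}=p_{g_0}\cdot p_g\circ g_0$, and for bounded Borel functions $v$,
\begin{equation}\label{markov}
\sum_gp_g=1,\qquad \int P_nv\,d\nu=\int v\,d\nu,\qquad \|P_nv\|_2\le\|v\|_2 .
\end{equation}
By \eqref{koebe}, for $y\in J\cap B(x,R)$,
\begin{equation}\label{weights}
p_g(y)\asymp p_g(x),\qquad |p_g(y)-p_g(x)|\ll|y-x|\,p_g(x).
\end{equation}

Here is the spectral bound on which the counting rests.

\begin{theorem}\label{spectral}
Suppose that $f$ is not conjugate to a monomial, and fix $\xi_0>0$. There are $\e_0>0$ and $\rho\in(0,1)$ such that
\[ \|\cL_{s,\ell}^nu\|_\infty\ll|\xi|^{\delta/2}\rho^n\|u\|_{\Lip} \]
for all $n\ge0$ and $u\in\Lip(J)$, whenever $|a-\delta|\le\e_0$, $\xi\in W$ and $|\xi|\ge\xi_0$.
\end{theorem}

Sections \ref{sec:nli} and \ref{sec:ncp} supply the geometric input, and the proof is given in Section \ref{sec:spec}.

\section{Non-Local-Integrability and the Poincar\'e function}\label{sec:nli}

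In this section we show that the numbers $k_g(x)$ are spread out as $g$ varies.

\begin{theorem}[NLI]\label{nli}
Suppose that $f$ is not conjugate to a monomial. There is $c>0$ such that, for all large $n$ and all $x\in J$, the pairs $g,\tilde g\in\cG_n(x)$ with $|k_g(x)-k_{\tilde g}(x)|\ge c$ have total weight $\sum p_g(x)p_{\tilde g}(x)\ge c$.
\end{theorem}

\subsection{Inverses of the Poincar\'e function}
Put $X=\Psi^{-1}(J)$. This set is closed, contains $0$, and satisfies $\omega X=X$. Let $A_0$ be the local inverse of $\Psi$ with $A_0(x_0)=0$.

\begin{lemma}\label{inverse}
Let $\Omega$ be a Jordan domain whose closure misses $Q$, and suppose that $\Psi(z)\in\Omega$. Then $\Psi$ has a holomorphic right inverse $A:\Omega\to\C$ with $A(\Psi(z))=z$. For large $n$ we have $A=\omega^nA_0\circ g_n$, where the $g_n$ are inverse branches of $f^n$ tending to $x_0$ uniformly on $\Omega$. In particular, $\Psi$ has no critical point in $X$.
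\end{lemma}

\begin{proof}
On a slightly larger Jordan domain, let $g_n$ be the branch sending $\Psi(z)$ to $\Psi(\omega^{-n}z)$. The maps $g_n\circ\Psi$ and $\Psi(\omega^{-n}\,\cdot\,)$ both lift $\Psi$ through $f^n$, so they agree on a neighbourhood of $z$ that does not depend on $n$. Hence $g_n\to x_0$ uniformly on an open set, and by Koebe's theorem uniformly on $\Omega$. For large $n$ the map $A=\omega^nA_0\circ g_n$ is therefore defined on $\Omega$. It satisfies $\Psi\circ A=f^n\circ g_n=\mathrm{id}$ and $A(\Psi(z))=z$, and these two properties determine it.
\end{proof}

\begin{lemma}\label{affine}
If $f$ is not conjugate to a monomial, then $\Psi$ has two right inverses $A,\tilde A$ on $B(x_0,R)$ with $k_A\not\equiv k_{\tilde A}$.
\end{lemma}

\begin{proof}
Suppose not. Then any two right inverses satisfy $\tilde A=\gamma\circ A$ with $\gamma$ affine, and $\Psi\circ\gamma=\Psi$ by analytic continuation. So the group $\Gamma$ of affine maps preserving $\Psi$ is transitive on each fibre of $\Psi$ over $B(x_0,R)$.

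We claim that $\Gamma$ consists of translations. Suppose that it contains $z\mapsto\alpha z+t$ with $\alpha\ne1$. The fixed point $z_0=t/(1-\alpha)$ is then critical for $\Psi$, so $z_0\notin X$ and $t\neq0$. Since $\omega X=X$, the closed set $X$ is invariant under every map $z\mapsto\alpha z+\omega^{-n}t$ and its inverse. Letting $n\to\infty$ gives $\alpha X=X$. So $X$ is invariant under translation by $\pm\omega^{-n}t$ and $\pm\alpha\omega^{-n}t$, and it contains the closed additive group generated by these numbers. That group is $\R t$ if $\alpha$ and $\omega$ are both real, and it is $\C$ otherwise. In both cases it contains $z_0$, a contradiction.

Thus $\Gamma$ is a group of translations, which is discrete because $\Psi$ is not constant. So $\C/\Gamma$ is $\C$, $\C^*$ or a torus, and the map $\C/\Gamma\to\RS$ induced by $\Psi$ takes each value in $B(x_0,R)$ exactly once. By Picard's theorem it extends to a map of degree one on the compactification. This excludes the torus, and shows that $\Psi(z)$ equals $M(z)$ or $M(e^{cz})$ for a M\"obius map $M$. The first case gives $d=1$. In the second, $M^{-1}\circ f\circ M$ sends $e^z$ to $e^{\omega z}$, so it is a monomial.
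\end{proof}

\subsection{Proof of Theorem \ref{nli}}
Take $A,\tilde A$ from Lemma \ref{affine}, and let $g_m,\tilde g_m$ be the corresponding branches from Lemma \ref{inverse}. As $J$ is perfect, there is an open set $B\subset B(x_0,R)$ that meets $J$ and on which $|k_A-k_{\tilde A}|\gg1$. Fix $q$ with $f^q(B\cap J)=J$. Given $x\in J$, choose $g_0\in\cG_q(x)$ with $y=g_0(x)\in B$.

Let $n\ge m+q$. Say that $g\in\cG_n(x)$ \emph{continues} $g_m\circ g_0$ if near $x$ it equals $g_*\circ g_m\circ g_0$ for some further branch $g_*$. By \eqref{chain} and \eqref{koebe}, both $k_{g_*\circ g_m}(y)$ and $k_A(y)$ equal $k_{g_m}(y)+O(\kappa^{-m})$. So if $g$ continues $g_m\circ g_0$ and $\tilde g$ continues $\tilde g_m\circ g_0$, then
\[ k_g(x)-k_{\tilde g}(x)=g_0'(x)\bigl(k_A(y)-k_{\tilde A}(y)+O(\kappa^{-m})\bigr). \]
Fix $m$ so large that the bracket is $\gg1$ in modulus, and recall that $|g_0'(x)|\ge\kappa_1^{-q}$. The continuations of $g_m\circ g_0$ have total weight $p_{g_m\circ g_0}(x)\gg\kappa_1^{-\delta(m+q)}$, and so do those of $\tilde g_m\circ g_0$. This proves the theorem. \qed

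\section{Non-Concentration of the Julia set}\label{sec:ncp}

We next show that $J$ extends, at every scale, in every direction allowed by $W$.

\begin{theorem}[NCP]\label{ncp}
There is $c\in(0,1)$ such that, for all $x\in J$, $0<r\le R$ and $w\in W$, some $y\in J\cap B(x,r)$ satisfies $|\Re(w(y-x))|\ge c|w|r$.
\end{theorem}

The proof uses the following special case of a theorem in \cite{BE,ES}. Hyperbolicity makes a direct argument possible.

\begin{lemma}\label{arc}
If a non-empty relatively open subset of $J$ lies in a smooth arc, then $J$ lies in a circle.
\end{lemma}

\begin{proof}
Applying an iterate of $f$, we may assume that the subset contains $x_0$. Then $X$ lies in a smooth arc near $0$. After precomposing $\Psi$ with a rotation, the tangent at $0$ is $\R$. For non-zero $z\in X$ it follows that $\arg(\omega^{-n}z)\to0$ modulo $\pi$, which forces $\omega$ and $z$ to be real. Thus $X\subset\R$.

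We claim that $\Psi(z_1)=\Psi(z_2)$ implies $\Psi(\bar z_1)=\Psi(\bar z_2)$. As $\Psi$ is open and continuous, it is enough to treat the case where $y=\Psi(z_1)$ is not in the countable set $Q$. Choose a Jordan domain $\Omega$ containing $y$ and $x_0$ whose closure misses $Q$. Let $A_1,A_2$ be the right inverses of $\Psi$ on $\Omega$ with $A_j(y)=z_j$. They are real on $J\cap\Omega$, so the antiholomorphic maps $\Psi\circ\overline{A_j}$ both fix $J\cap\Omega$ pointwise. Since $J$ is perfect, these two maps agree on $\Omega$. Evaluating at $y$ proves the claim.

Hence $\Psi(z)\mapsto\Psi(\bar z)$ is a well defined antiholomorphic involution of $\Psi(\C)$, which is the sphere with at most two points removed. It extends to an anti-M\"obius involution fixing $J$ pointwise. The fixed set of such an involution, when non-empty, is a circle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ncp}]
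Otherwise there are $x_j\in J$, $r_j\le R$ and unit vectors $w_j\in W$ such that $\Re(w_j(y-x_j))/r_j\to0$ uniformly for $y\in J\cap B(x_j,r_j)$. For $n\ge0$ consider the branch of $f^{-n}$ sending $f^n(x_j)$ to $x_j$. Take the least $n$ for which its derivative is at most $r_j/R$ in modulus on $B(f^n(x_j),R)$. Call this branch $g_j$, and put $z_j=f^n(x_j)$. Minimality and \eqref{koebe} give $|g_j'|\gg r_j$ on $B(z_j,R)$.

On $B(z_j,R)$ the functions $\varphi_j=w_j(g_j-x_j)/r_j$ satisfy $|\varphi_j|<1$ and $|\varphi_j'|\gg1$. Along a subsequence, $z_j\to z\in J$ and $\varphi_j\to\varphi$ on $B(z,R/2)$. The limit has $\varphi'\ne0$ everywhere, and $\Re\varphi=0$ on $J\cap B(z,R/2)$. If $W=\C$, this contradicts Lemma \ref{arc}. If $W=\R$, then $\varphi$ is also real on $J$. It therefore vanishes on $J\cap B(z,R/2)$, which is impossible because $J$ is perfect.
\end{proof}

\section{Spectral bounds from a variance identity}\label{sec:spec}

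In this section we prove Theorem \ref{spectral}. Assume that $f$ is not conjugate to a monomial, and let $\xi\in W$ with $|\xi|\ge\xi_0$. We work at the scale
\[ r=r_0/|\xi|, \]
where $r_0\le\min(1,R\xi_0)$ is a constant to be fixed in Lemma \ref{phases}.

\subsection{Rotation of the phases}
For $x\in J$, $g\in\cG_n(x)$ and $y\in B(x,r)$ put
\[ \theta_g(x,y)=\frac{\chi(g'(y))}{\chi(g'(x))}=\exp\Bigl(i\,\Re\Bigl(\xi\int_x^yk_g(z)\,dz\Bigr)\Bigr). \]

\begin{lemma}\label{phases}
We can fix $r_0$, independently of $\xi$, so that for all large $n$ and all $x\in J$,
\[ \sum_{g,\tilde g\in\cG_n(x)}p_g(x)p_{\tilde g}(x)\int_{B(x,r)}|\theta_g(x,y)-\theta_{\tilde g}(x,y)|^2\,d\nu(y)\gg r^\delta . \]
\end{lemma}

\begin{proof}
It suffices to bound the integral from below for the pairs given by Theorem \ref{nli}. For such a pair, $w=\xi(k_g(x)-k_{\tilde g}(x))$ lies in $W$, and $|w|\asymp|\xi|$. By \eqref{koebe}, we have $\theta_g/\theta_{\tilde g}=e^{i\phi(y)}$, where $\phi$ is real and
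\[ \phi(y)=\Re(w(y-x))+O(|\xi|r^2)=\Re(w(y-x))+O(r_0^2/\xi_0). \]
Theorem \ref{ncp} gives $y_0\in J\cap B(x,r/2)$ with $|\Re(w(y_0-x))|\ge c|w|r/2$. On the disc $B(y_0,cr/4)\subset B(x,r)$ we then have $|\Re(w(y-x))|\asymp r_0$. None of the implied constants so far depends on $r_0$. So for small $r_0$ we get $r_0\ll|\phi|\le1$ on this disc, whose measure is $\gg r^\delta$.
\end{proof}

\subsection{Two inequalities}
Let $Lu=h^{-1}\cL_{\delta+ib,\ell}(hu)$. For $u\in\Lip(J)$ define the rescaled local Lipschitz constant
\[ Du(x)=r\cdot\sup\Bigl\{\frac{|u(y)-u(x)|}{|y-x|}:\ y\in J,\ 0<|y-x|<r\Bigr\}. \]
This function is bounded and lower semicontinuous. Let $n$ be large, and write
\[ H=L^nu=\sum_gp_gu_g,\qquad u_g=\chi(g')\,u\circ g . \]
If $x,y\in J$ and $|y-x|<r$, then $|gy-gx|\ll\kappa^{-n}|y-x|$. In particular $|gy-gx|<r$, and so
\begin{equation}\label{slow}
|u_g(y)-\theta_g(x,y)u_g(x)|=|u(gy)-u(gx)|\ll\kappa^{-n}\,\frac{|y-x|}{r}\,Du(gx).
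\end{equation}

\begin{lemma}[Lasota--Yorke]\label{ly}
For all large $n$, we have $\|DH\|_2\ll\|u\|_2+\kappa^{-n}\|Du\|_2$.
\end{lemma}

\begin{proof}
We have $|\theta_g(x,y)-1|\ll|\xi||y-x|\le|y-x|/r$. With \eqref{weights} and \eqref{slow}, this gives
\[ |p_g(y)u_g(y)-p_g(x)u_g(x)|\ll\frac{|y-x|}{r}\,p_g(x)\bigl(|u(gx)|+\kappa^{-n}Du(gx)\bigr). \]
Summing over $g$ yields $DH\ll P_n(|u|+\kappa^{-n}Du)$. Now use \eqref{markov}.
\end{proof}

The next lemma contains all of the cancellation.

\begin{lemma}\label{cancel}
There is $\vartheta\in(0,1)$, independent of $\xi$, $u$ and $n$, such that for all large $n$,
\[ \|H\|_2\le\vartheta\|u\|_2+\kappa^{-n}\|Du\|_2 . \]
\end{lemma}

\begin{proof}
Consider the variance $V=\sum_gp_g|u_g-H|^2=P_n(|u|^2)-|H|^2$. By \eqref{markov},
\begin{equation}\label{variance}
\int V\,d\nu=\|u\|_2^2-\|H\|_2^2 .
\end{equation}
Let $x,y\in J$ with $|y-x|<r$, and abbreviate $\theta_g=\theta_g(x,y)$. By \eqref{slow},
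\[ |H(y)-\theta_gH(x)|\ll|H(y)-u_g(y)|+\kappa^{-n}Du(gx)+|u_g(x)-H(x)| . \]
Square this and sum against the weights $p_g(x)\asymp p_g(y)$, to get
\[ \sum_gp_g(x)|H(y)-\theta_gH(x)|^2\ll V(y)+\kappa^{-2n}P_n\bigl((Du)^2\bigr)(x)+V(x). \]
Since $|H(x)||\theta_g-\theta_{\tilde g}|\le|H(y)-\theta_gH(x)|+|H(y)-\theta_{\tilde g}H(x)|$, it follows that
\[ |H(x)|^2\sum_{g,\tilde g}p_g(x)p_{\tilde g}(x)|\theta_g-\theta_{\tilde g}|^2\ll V(x)+V(y)+\kappa^{-2n}P_n\bigl((Du)^2\bigr)(x). \]
Integrate over $\{|y-x|<r\}$ against $r^{-\delta}\,d\nu(y)\,d\nu(x)$. Use Lemma \ref{phases} on the left. On the right use $\nu(B(\cdot,r))\ll r^\delta$, \eqref{variance} and \eqref{markov}. We obtain, for a constant $K$,
\[ \|H\|_2^2\le K\bigl(\|u\|_2^2-\|H\|_2^2+\kappa^{-2n}\|Du\|_2^2\bigr). \]
Rearranging gives the lemma with $\vartheta^2=K/(K+1)$.
\end{proof}

\subsection{Proof of Theorem \ref{spectral}}
For a large integer $N$ put $\eta=\kappa^{-N/2}$ and
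\[ \|u\|_*=\|u\|_2+\eta\|Du\|_2 . \]
By Lemmas \ref{ly} and \ref{cancel}, there is $C$ independent of $N$ such that
\[ \|L^Nu\|_*\le(\vartheta+C\eta)\|u\|_2+(\eta+C\eta^2)\,\eta\|Du\|_2 . \]
Fix $N$ so that both coefficients in parentheses are at most some $\vartheta_1<1$. Then $\|L^Nu\|_*\le\vartheta_1\|u\|_*$.

To move $a$ away from $\delta$, write $h^{-1}\cL_{s,\ell}^N(hu)=L^N(vu)$ with $v=|(f^N)'|^{\delta-a}$. The inequality $D(vu)\le\|v\|_\infty Du+\Lip(v)|u|$ gives $\|vu\|_*\le\|v\|_{\Lip}\|u\|_*$, and $\|v\|_{\Lip}\to1$ as $a\to\delta$. So there are $\e_0>0$ and $\rho<1$ such that, for $|a-\delta|\le\e_0$ and all $k\ge0$,
\[ \|h^{-1}\cL_{s,\ell}^{kN}u\|_*\le\rho^{kN}\|u/h\|_*\ll\rho^{kN}\|u\|_{\Lip}. \]
Finally, every $u\in\Lip(J)$ satisfies $|u(x)|\le|u(y)|+Du(y)$ for $y\in J\cap B(x,r)$. Averaging over $y$ and applying the Cauchy--Schwarz inequality gives
\[ \|u\|_\infty\ll r^{-\delta/2}\|u\|_*\ll|\xi|^{\delta/2}\|u\|_* . \]
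This proves the theorem when $N$ divides $n$. The general case follows because the operators $\cL_{s,\ell}^j$ with $j<N$ are uniformly bounded in the supremum norm. \qed

\section{Zeta functions and counting estimates}\label{sec:count}

We continue to assume that $f$ is not conjugate to a monomial and that $\xi\in W$. Put
\[ Z_n(s,\ell)=\sum_{x\in J,\ f^nx=x}|(f^n)'(x)|^{-s}\Bigl(\frac{(f^n)'(x)}{|(f^n)'(x)|}\Bigr)^{\ell}, \]
so that $\log\zeta(s,\ell)=\sum_{n\ge1}Z_n(s,\ell)/n$.

\subsection{An approximate trace formula}
Given $0<r\le R/5$, let $x_1,x_2,\dots$ be a maximal $r$-separated subset of $J$. It has $O(r^{-2})$ elements, and the closed discs $\Delta_j=\overline{B(x_j,3r)}$ have bounded overlap. Dividing the functions $\max(0,2-|x-x_j|/r)$ by their sum gives a partition of unity $\phi_j$ on $J$, with $\phi_j=0$ outside $B(x_j,2r)$ and $\|\phi_j\|_{\Lip}\ll1/r$.

\begin{lemma}\label{trace}
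We have $Z_n(\delta,0)\ll1$. For all large $n$, and uniformly in $r$ and in $|a-\delta|\le1$,
\[ Z_n(s,\ell)=\sum_j\cL_{s,\ell}^n\phi_j(x_j)+O\Bigl(\bigl((1+|\xi|)r+\kappa^{-n}\bigr)\kappa_1^{n|a-\delta|}\Bigr). \]
\end{lemma}

\begin{proof}
Take $n$ so large that $|g'|\le1/10$ on $\Delta_j$ for all $g\in\cG_n(x_j)$. Let $\mathcal F_j$ be the set of those $g$ that map $\Delta_j$ into itself. It includes every branch for which $g(\Delta_j)$ meets $B(x_j,2r)$. Each $g\in\mathcal F_j$ has a unique fixed point $z_g\in\Delta_j$. This point is repelling for $f^n$, so it lies in $J$. Distinct branches give distinct points, and every fixed point of $f^n$ in $J\cap B(x_j,2r)$ arises in this way. Writing $w_g=|g'|^a\chi(g')$, we therefore have
\[ Z_n(s,\ell)=\sum_j\sum_{g\in\mathcal F_j}w_g(z_g)\phi_j(z_g),\qquad \cL_{s,\ell}^n\phi_j(x_j)=\sum_{g\in\mathcal F_j}w_g(x_j)\phi_j(gx_j). \]
Taking $r=R/5$ and using \eqref{koebe} gives $Z_n(\delta,0)\ll\sum_j\cL_\delta^n1(x_j)\ll1$. Hence $Z_n(a,0)\ll\kappa_1^{n|a-\delta|}$.

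For general $r$, \eqref{koebe} gives
\[ |w_g(x_j)-w_g(z_g)|\ll(1+|\xi|)r\,|w_g(z_g)|,\qquad |gx_j-z_g|\ll\kappa^{-n}r . \]
So corresponding terms of the two sums differ by $O\bigl(((1+|\xi|)r+\kappa^{-n})|w_g(z_g)|\bigr)$. By bounded overlap, the numbers $|w_g(z_g)|$ add up to $O(Z_n(a,0))$.
\end{proof}

\subsection{The zero free strip}
By Lemma \ref{trace} and expansion, the series for $\log\zeta(s,\ell)$ converges absolutely for $\Re s>\delta$. On this half plane define
\[ G(s,0)=\log\zeta(s,0)-\log\frac{s}{s-\delta},\qquad G(s,\ell)=\log\zeta(s,\ell)\quad(\ell\ne0). \]
Theorem \ref{zeta} follows from the next proposition by exponentiating.

\begin{proposition}\label{strip}
There is $\e\in(0,\delta/2)$ such that each $G(s,\ell)$ extends holomorphically to $\Re s>\delta-2\e$, with $G(s,\ell)\ll1+|\xi|$ for $\Re s\ge\delta-\e$.
\end{proposition}

\begin{proof}
The operator $\cL_s$ depends holomorphically on $s$. Apply the perturbation theory of a simple isolated eigenvalue \cite[Chapter VII, \S1]{Ka} to Theorem \ref{rpf}. It gives $\rho<1$ and $0<\xi_0<\min(1,\delta)/3$ such that, for $|s-\delta|\le3\xi_0$,
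\begin{equation}\label{perturb}
\cL_s^nu=\Lambda(s)^n\mu_s(u)\,h_s+O(\rho^n\|u\|_{\Lip})\qquad\text{uniformly on }J .
\end{equation}
Here $\mu_s$ is a linear functional, $\cL_sh_s=\Lambda(s)h_s$, $|h_s|\asymp1$ and $\|h_s\|_{\Lip}\ll1$. The eigenvalue $\Lambda$ is holomorphic, with $\Lambda(\delta)=1$ and $\Lambda'(\delta)=-\int\log|f'|\,d\nu<0$. Shrinking $\xi_0$, we may assume that $(1-\Lambda(s))/(s-\delta)$ has no zero on this disc.

Apply Theorem \ref{spectral} with this $\xi_0$, and let $\rho$ be the larger of the two rates. In Lemma \ref{trace} take $r=e^{-\beta n}$, where $1<e^\beta<\min(\kappa,\rho^{-1/3})$. Choose $\e>0$ with $2\e\le\min(\e_0,\xi_0)$ and $\kappa_1^{2\e}<e^\beta$. Then there is $\rho_1<1$ such that, for $|a-\delta|\le2\e$,
\[ \rho^n\sum_j\|\phi_j\|_{\Lip}\ll\rho^nr^{-3}\le\rho_1^n,\qquad (r+\kappa^{-n})\,\kappa_1^{n|a-\delta|}\ll\rho_1^n . \]

If $|\xi|\ge\xi_0$, then Lemma \ref{trace} and Theorem \ref{spectral} give $Z_n(s,\ell)\ll(1+|\xi|)\rho_1^n$. This extends $G$ to that part of the strip, with the required bound.

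If $|\xi|\le2\xi_0$, then $\ell=0$ and \eqref{perturb} applies. It shows that
\[ \cL_s^n\phi_j(x_j)=\frac{h_s(x_j)}{h_s(x_0)}\,\cL_s^n\phi_j(x_0)+O(\rho^n\|\phi_j\|_{\Lip}). \]
Now $\sum_jh_s(x_j)\phi_j=h_s+O(r)$ uniformly, and $\|\cL_a^n1\|_\infty\ll\kappa_1^{n|a-\delta|}$. Summing over $j$ and using Lemma \ref{trace}, we find that
\[ Z_n(s,0)=\Lambda(s)^n+O(\rho_1^n). \]
For $\Re s>\delta$ this forces $|\Lambda(s)|<1$, and gives
\[ G(s,0)=\log\frac{s-\delta}{s(1-\Lambda(s))}+\sum_{n\ge1}\frac{Z_n(s,0)-\Lambda(s)^n}{n}. \]
The right side is holomorphic and bounded on this part of the strip. The two extensions agree on their overlap by analytic continuation. For $\Re s\ge\delta+\e$ the bound follows from absolute convergence.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
A monomial has a circle as its Julia set, so Proposition \ref{strip} applies in both parts of the theorem. On $\R\times\R/2\pi\Z$, with coordinates $(\tau,\theta)$, consider the measure $\Pi$ that gives mass $1/k$ to $(k\log|\lambda(\hx)|,\,k\arg\lambda(\hx))$ for each $\hx\in\cP$ and $k\ge1$. We compare it with
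\[ dm=\mathbf 1_{\tau>0}\,\frac{e^{\delta\tau}-1}{\tau}\,d\tau\,\frac{d\theta}{2\pi}. \]
Since $\int_0^\infty e^{-s\tau}(e^{\delta\tau}-1)\,d\tau/\tau=\log\frac s{s-\delta}$, we have
\[ \int e^{-s\tau+i\ell\theta}\,d(\Pi-m)=G(s,\ell)\qquad(\Re s>\delta). \]

Let $I\subset\R/2\pi\Z$ be an arc of normalized length $|I|$. If $W=\R$, take $I$ to be the whole circle. For $T\ge2$ and $0<\eta<1$, choose smooth functions
\[ 0\le\Phi_-\le\mathbf 1_{[0,T)\times I}\le\Phi_+\le1 \]
which agree outside the $\eta$-neighbourhood of the boundary of $[0,T)\times I$, and whose derivatives of order at most four are $O(\eta^{-4})$. If $W=\R$, take them independent of $\theta$. Then $\int(\Phi_+-\Phi_-)\,dm\ll\eta e^{\delta T}$.

For $\Phi=\Phi_\pm$ and $\delta-\e\le a\le\delta+1$, integration by parts gives
\[ \hat\Phi(s,\ell):=\frac1{4\pi^2}\iint\Phi\,e^{s\tau-i\ell\theta}\,d\tau\,d\theta\ll\eta^{-4}e^{aT}(1+|\xi|)^{-4}. \]
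By Fourier inversion, for $a=\delta+1$,
\[ \int\Phi\,d(\Pi-m)=\sum_\ell\int_\R\hat\Phi(a+ib,\ell)\,G(a+ib,\ell)\,db , \]
and only $\ell=0$ occurs when $W=\R$. By Proposition \ref{strip} we may move the line of integration to $a=\delta-\e$. Since $\sum_\ell\int(1+|\xi|)^{-3}\,db<\infty$, the result is $O(\eta^{-4}e^{(\delta-\e)T})$. Take $\eta=e^{-\e T/5}$ and note that $m([0,T)\times I)=|I|\Li(e^{\delta T})+O(T)$. We obtain
\begin{equation}\label{count}
\Pi([0,T)\times I)=|I|\Li(e^{\delta T})+O(e^{(\delta-\e/5)T}),
\end{equation}
uniformly in $I$.

The terms of $\Pi([0,T)\times I)$ with $k\ge2$ come from orbits with $\log|\lambda(\hx)|<T/2$. By \eqref{count} there are $O(e^{\delta T/2})$ such orbits. Each occurs for $O(T)$ values of $k$, because $\log|\lambda|$ is bounded away from $0$ on $\cP$. These terms are absorbed by the error, so with $t=e^T$,
\[ \#\{\hx\in\cP:|\lambda(\hx)|<t,\ \arg\lambda(\hx)\in I\}=|I|\Li(t^\delta)+O(t^{\delta-\e/5}). \]
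Taking $I$ to be the whole circle gives part (1). For part (2), take $I=[0,\alpha)$ and integrate over $\alpha$, using
\[ \psi(e^{i\theta})=\psi(1)-\int_0^{2\pi}\mathbf 1_{[0,\alpha)}(\theta)\,\frac{d}{d\alpha}\psi(e^{i\alpha})\,d\alpha\qquad(0\le\theta<2\pi). \]
This completes the proof of Theorem \ref{main}. \qed

\end{document}
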